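# Constraint Propagation for First-Order Logic without Normal Forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wittocx, Denecker and Bruynooghe gave a constraint propagation method for first-order theories that has polynomial-time data complexity, is represented by a positive rule set, and can be executed symbolically. Their proof passes through an intermediate normal form, auxiliary predicates and a table of sixteen rule schemas. We give a proof that applies one rule to the theory as it stands: derive a literal if assuming its complement makes the theory evaluate to false. This rule is expressed by two first-order sentences per predicate. We also show that no precision is lost with respect to the original method.

## 1. Introduction

Many systems for constraint solving and knowledge representation accept specifications with quantifiers. Before such a system grounds a specification or starts to search, it can collect facts that the specification and the input already force. For first-order logic (FO), this task is called *constraint propagation*: given a theory $T$ and a partial structure, find facts that hold in all models of $T$ that complete the structure.

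As an illustration, suppose that three tasks must be placed in three time slots, both numbered 1, 2, 3. Every task needs a slot, and no slot is shared:

$$\forall t\,\exists s\ \mathit{At}(t,s), \tag{1}$$

$$\forall t\,\forall t'\,\forall s\ (\mathit{At}(t,s)\land \mathit{At}(t',s)\Rightarrow t=t'). \tag{2}$$

Suppose we know $\mathit{At}(1,1)$ and $\neg\mathit{At}(2,3)$. Assuming $\mathit{At}(2,1)$ makes (2) false, whatever the unknown atoms are, so we conclude $\neg\mathit{At}(2,1)$. Now assuming $\neg\mathit{At}(2,2)$ makes (1) false, so we conclude $\mathit{At}(2,2)$. A few more steps determine the whole schedule.

Finding all forced facts is intractable in general. The main result of Wittocx, Denecker and Bruynooghe [2013], cited below as [WDB], is an incomplete method that runs in polynomial time for each fixed theory. The method can be represented by negation-free rules and can be executed independently of the input structure. Their proof has two parts. The first treats sentences in *implicational normal form* (INF), which can be used as rules. The second reduces arbitrary theories to INF: it names subformulas by new predicates, obtains an *equivalence normal form* (ENF), translates ENF by a table, and transfers the resulting propagator back to the original vocabulary.

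In this paper, we show that the reasoning in the example can replace this reduction. One substitution turns it into INF sentences over the original vocabulary, and their correctness takes a few lines (Theorem 4.4). The first part follows from a single standard invariant (Theorem 3.2). These two proofs use no auxiliary predicates and no case analysis on connectives.

Since the identity is also a polynomial-time propagator, a new construction must be shown to be as precise as the old one. Theorem 4.5 does this, and ENF enters only for such comparisons. Like [WDB], we regard $\Leftrightarrow$ as an abbreviation; Remark 4.6 covers the variant in which top-level equivalences are kept. No result of [WDB] is used in our proofs. Statement numbers refer to its arXiv version.

## 2. Preliminaries

In this section, we fix notation and describe four-valued structures as sets of literals.

### 2.1 First-Order Logic

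A vocabulary $\Sigma$ is a finite nonempty set of predicate symbols. As in [WDB], function symbols are assumed to have been replaced by their graphs. Equality, $\top$ and $\bot$ have their usual meaning. The connectives $\Rightarrow$ and $\Leftrightarrow$ are abbreviations, and the size of a formula is measured after expanding them. A theory is a finite set of sentences, which we identify with their conjunction. The *negation normal form* of a formula is obtained by moving negations inwards to the atoms.

Fix a nonempty domain $D$. An *instance* of a formula is obtained by giving its free variables values in $D$. We regard a universally quantified instance as the conjunction of the instances of its body, and an existentially quantified one as their disjunction.

### 2.2 Four-Valued Structures

A *domain literal* is an expression $P(\mathbf d)$ or $\neg P(\mathbf d)$, with $P\in\Sigma$ and $\mathbf d$ a tuple from $D$. The complement of a literal $\ell$ is written $\bar\ell$.

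A *four-valued structure* is a set $S$ of domain literals. An atom is true, false, inconsistent or unknown in $S$ according as $S$ contains only the atom, only its negation, both or neither. The precision order on structures is then set inclusion. We call $S$ *consistent* if it contains no complementary pair, and *two-valued* if it contains exactly one literal of each pair. Two-valued structures are the ordinary structures of FO.

We say that $S$ *verifies* an instance $\alpha$ if the negation normal form of $\alpha$ is true when a domain literal counts as true exactly if it belongs to $S$. We say that $S$ *refutes* $\alpha$ if it verifies $\neg\alpha$. Thus $S$ refutes a literal $\ell$ iff $\bar\ell\in S$, a conjunction iff it refutes some member, and a disjunction iff it refutes all members. Two properties are immediate.

- **(P1)** If $S\subseteq S'$, then $S'$ verifies and refutes everything that $S$ does.
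- **(P2)** On two-valued structures, verification is ordinary truth and refutation is ordinary falsity.

The following familiar fact (see Feferman [1984]) shows that this is the semantics of Belnap [1977] used in [WDB]. Proofs of propositions are in the appendix.

**Proposition 2.1.** *$S$ verifies $\alpha$ iff the four-valued truth value of $\alpha$ in $S$ is true or inconsistent. It refutes $\alpha$ iff that value is false or inconsistent.*

## 3. Constraint Propagation for Logic Theories

In this section, we recall the notion of propagator and treat theories that are already in INF.

### 3.1 Propagators

An operator $O$ on four-valued structures is a *propagator* for $T$ if $S\subseteq O(S)$ for all $S$, and $O(S)\subseteq M$ for every model $M\supseteq S$ of $T$. It is *monotone* if it preserves inclusion.

The operator $\mathrm{inco}$ fixes every consistent structure and sends every other structure to the set of all domain literals. It is a monotone propagator for every theory, because no model contains an inconsistent set.

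### 3.2 Refinement Sequences

**Definition 3.1.** An *INF sentence* has the form $\forall\mathbf x\,(\psi\Rightarrow L(\mathbf x))$, where $L$ is $P$ or $\neg P$ for some $P\in\Sigma$, and $\psi$ is any formula with free variables among $\mathbf x$. *Applying* it to $S$ adds all literals $L(\mathbf d)$ such that $S$ verifies $\psi(\mathbf d)$. A structure is *closed* under a set $V$ of INF sentences if applying them adds nothing.

A sentence $\forall\mathbf z\,(\psi\Rightarrow L(\mathbf u))$ whose head omits or repeats variables is read as $\forall\mathbf x\,(\exists\mathbf z\,(\mathbf x=\mathbf u\land\psi)\Rightarrow L(\mathbf x))$. By (P2), the two-valued structures closed under $V$ are exactly the models of $V$.

A *$V$-refinement sequence from $S$* is a strictly increasing sequence that starts at $S$ and applies one sentence of $V$ at each step. On infinite domains it may be transfinite, with unions at limit stages. It is *stabilizing* if it cannot be extended. Since it is strictly increasing, every refinement sequence extends to a stabilizing one.

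**Theorem 3.2.** *Let $V$ be a finite set of INF sentences. Every stabilizing $V$-refinement sequence from $S$ ends in the least $V$-closed superset of $S$, which we denote by $\lim_V(S)$. The operator $\lim_V$ is a monotone propagator for $V$. For fixed $V$ and finite $D$, it is computable in time polynomial in $|D|$.*

*Proof.* A refinement sequence from $S$ never leaves a closed set $C\supseteq S$. Indeed, if $X\subseteq C$ verifies $\psi(\mathbf d)$, then so does $C$ by (P1), and hence $L(\mathbf d)\in C$. Unions also stay inside $C$.

A stabilizing sequence ends in a closed set, which is therefore the least one containing $S$. Taking $C=\lim_V(S')$ for $S'\supseteq S$ gives monotonicity. Taking for $C$ a model of $V$ that contains $S$ shows that $\lim_V$ is a propagator.

Let $n=|D|$, let $a$ be the largest arity in $\Sigma$, and let $k$ be the largest quantifier rank in $V$. There are $O(n^a)$ domain literals, so there are $O(n^a)$ steps. Trying all sentences of $V$, with one loop for each quantifier, takes $O(n^k)$ table lookups. The total is $O(n^{a+k})$. ∎

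The representation by rules needs no further argument. Put each $\psi$ in negation normal form, and read $P$ and $\neg P$ as two unrelated predicates $P_{\rm ct}$ and $P_{\rm cf}$, with $=$ and $\ne$ built in. The sentences of $V$ become negation-free rules $L(\mathbf x)\leftarrow\psi$, and the closed sets are by definition the models of these rules. So $\lim_V(S)$ is their least model containing $S$. This is the *positive rule set* $\Delta_V$ of [WDB].

## 4. Polynomial Propagation for First-Order Logic

We now turn to an arbitrary theory $T$ over $\Sigma$. We first construct the propagator and then compare it with that of [WDB].

### 4.1 From FO to INF

**Algorithm 4.1.** For an input structure $S$:

1. While there is a domain literal $\ell\notin S$ such that $S\cup\{\bar\ell\}$ refutes $T$, add $\ell$ to $S$.
2. Return $\mathrm{inco}(S)$.

The test in step 1 can be written as a formula.

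**Definition 4.2.** Let $N$ be the negation normal form of $\neg T$. Let $L$ be $P$ or $\neg P$ for some $P\in\Sigma$, and let $\mathbf x$ be a tuple of fresh variables of the arity of $P$. Obtain $N_L(\mathbf x)$ from $N$ by replacing every literal $\bar L(\mathbf y)$ by
$$\bar L(\mathbf y)\lor\mathbf y=\mathbf x,$$
and leaving all other literals unchanged. Here $\mathbf y=\mathbf x$ is the conjunction of the componentwise equalities, which is $\top$ for arity zero. Define
$$V_T=\{\,\forall\mathbf x\,(N_L(\mathbf x)\Rightarrow L(\mathbf x))\ \mid\ L\in\{P,\neg P\},\ P\in\Sigma\,\}.$$

**Example 4.3.** For the theory (1)–(2), the formula $N$ is
$$\exists t\,\forall s\ \neg\mathit{At}(t,s)\ \lor\ \exists t\,\exists t'\,\exists s\,(\mathit{At}(t,s)\land\mathit{At}(t',s)\land t\ne t').$$
The set $V_T$ has two sentences. The body of the one with head $\mathit{At}(x,y)$ is $N$ with $\neg\mathit{At}(t,s)$ replaced by $\neg\mathit{At}(t,s)\lor(t=x\land s=y)$. The one with head $\neg\mathit{At}(x,y)$ modifies the two positive literals in the same way.

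**Theorem 4.4.** *Every theory $T$ over $\Sigma$ is logically equivalent to the set $V_T$ of $2|\Sigma|$ INF sentences over $\Sigma$. The operator $\lim_{V_T}$ is a monotone propagator for $T$, is represented by a positive rule set, and has polynomial-time data complexity. On finite structures, Algorithm 4.1 computes the monotone propagator $\Pi_T=\mathrm{inco}\circ\lim_{V_T}$.*

*Proof.* For $\mathbf x=\mathbf d$, each leaf of $N_L$ holds in $S$ exactly when the corresponding literal of $N$ holds in $S\cup\{\bar L(\mathbf d)\}$. So $S$ verifies $N_L(\mathbf d)$ iff $S\cup\{\bar L(\mathbf d)\}$ refutes $T$. Hence

$$S\text{ is }V_T\text{-closed}\quad\text{iff}\quad\text{there is no }\ell\notin S\text{ such that }S\cup\{\bar\ell\}\text{ refutes }T. \tag{3}$$

Let $M$ be two-valued. Some domain literal $\ell$ lies outside $M$, and $M\cup\{\bar\ell\}=M$ for every such $\ell$. By (3) and (P2), $M$ is closed iff $M\models T$. So $V_T$ and $T$ have the same models, and Theorem 3.2 gives the claims about $\lim_{V_T}$.

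Finally, step 1 of the algorithm stays inside every closed superset of its input, by (P1) and (3), and it stops at a closed set. It therefore computes $\lim_{V_T}$. ∎

Algorithm 4.1 needs no preprocessing other than computing $N$, which takes linear time. The rule set consists of $2|\Sigma|$ modified copies of $N$, so for a given vocabulary it too is built in time linear in the size of $T$. If $T$ has quantifier rank $q$, the bound from Theorem 3.2 is $O(n^{2a+q})$.

### 4.2 Comparison with the Normal Form Algorithm

We first describe the algorithm of [WDB, Algorithms 4.9 and 4.15]. An *ENF sentence* has the form $\forall\mathbf x\,(L\Leftrightarrow\psi)$. Here $L$ is a literal, $L$ and $\psi$ both have exactly the free variables $\mathbf x$, and $\psi$ is a conjunction of literals, a disjunction of literals, or a literal under a block of like quantifiers.

The algorithm puts the sentences of $T$ in negation normal form and flattens nested conjunctions and disjunctions. It names each sentence by $\top$ and each compound proper subformula by a fresh atom on its free variables. Literals are their own names, and a sentence that is a literal counts as a conjunction with one member. An ENF sentence then ties the name of each compound formula to the names of its members. A sentence of $T$ that is already in ENF may instead be kept as it is.

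An instance of an ENF sentence is a *gate* $g\Leftrightarrow\bigwedge_i c_i$ or $g\Leftrightarrow\bigvee_i c_i$. The INF sentences of [WDB, Table I] have the following instances for a conjunctive gate.

- **(G1)** From all $c_i$, derive $g$.
- **(G2)** From $g$, derive each $c_i$.
- **(G3)** From any $\bar c_i$, derive $\bar g$.
- **(G4)** From $\bar g$ and all $c_j$ with $j\ne i$, derive $\bar c_i$.

A disjunctive gate has the rules of $\bar g\Leftrightarrow\bigwedge_i\bar c_i$. The literals $\top$, $\bot$, $d=e$ and $d\ne e$ count as members of every structure when they are true. Deriving a false one counts as an inconsistency.

The algorithm builds a refinement sequence for these rules from the input, applies $\mathrm{inco}$ to the last element, and drops the new predicates.

**Theorem 4.5.** *For every input $S_0$, finite or infinite, the output of the normal form algorithm is contained in $\Pi_T(S_0)$.*

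*Proof.* Let $S=\lim_{V_T}(S_0)$. If $S$ is inconsistent, $\Pi_T(S_0)$ contains every literal, so assume that $S$ is consistent. We extend $S$, by literals of the new predicates only, to a consistent set $S'$ that is closed under the gate rules. This suffices: by Theorem 3.2, the normal form algorithm never leaves $S'$.

Call $S$ and the sets $S\cup\{\bar\ell\}$ with $\ell\notin S$ the *tests*. By (3) and (P1), no test refutes $T$. Call an instance *safe* if no test refutes it, and *lost* if $S$ refutes it. No instance is both, and every test refutes every lost instance. Let $S'$ consist of $S$, the names of the safe instances of subformulas, and the complemented names of the lost ones.

This agrees with the names that are not fresh. Every sentence of $T$ is safe. A literal $\ell$ is lost iff $\bar\ell\in S$. It is safe iff no test contains $\bar\ell$, which by consistency means that $\ell\in S$. Hence $S'$ is consistent and its $\Sigma$-part is $S$. It remains to check the gates.

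*Conjunctions.* A test refutes a conjunction iff it refutes some member. So the conjunction is safe iff all members are safe, which gives (G1) and (G2). It is lost iff some member is lost. This gives (G3), and also (G4), since the lost member cannot be one of the safe ones.

*Disjunctions.* A test refutes a disjunction iff it refutes all members. So the disjunction is lost iff all members are lost, which gives (G1) and (G2). It is safe if some member is safe, which gives (G3). For (G4), suppose that it is safe and that all members other than the $i$th are lost. A test refuting the $i$th member would refute the disjunction, so that member is safe.

*Kept ENF sentences.* In each of (G1)–(G4), the premises together with the complement of the conclusion refute the gate. If $S$ contained the premises but not the conclusion, some test would therefore refute $T$. ∎

**Remark 4.6.** Algorithm 4.9 of [WDB] can also be read as keeping a top-level equivalence $\forall\mathbf x\,(L\Leftrightarrow\psi)$ with nested $\psi$, so that its two directions share the names for the subformulas of $\psi$. To match this variant, introduce those names, leave all other sentences alone, and call the result $T^\circ$. The normal form algorithm uses the same gates for $T$ and $T^\circ$, and Theorems 4.4 and 4.5 apply to $T^\circ$. Every model of $T$ expands to a model of $T^\circ$ by interpreting each name as the formula it names. So restricting $\Pi_{T^\circ}$ to $\Sigma$ gives a monotone, polynomial-time propagator for $T$ that is at least as precise as the variant.

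The shared names can matter. For $\forall x\,(A(x)\Leftrightarrow(P\lor Q)\land E(x))$ and the input $\{A(1),E(1),E(2)\}$, the literal $A(2)$ is derived only when $P\lor Q$ has a name.

### 4.3 Summary

Theorem 3.2 and the paragraph after it prove Theorem 4.5 and Proposition 4.7 of [WDB] as stated. Our Theorems 4.4 and 4.5 give their result for arbitrary FO theories, with at least the same precision.

Their statement about their own algorithm (Proposition 4.16) follows as well. The algorithm applies a fixed set of INF sentences, so it runs in polynomial time by Theorem 3.2. Its output lies between the input and the output of a propagator for $T$, so it is itself a propagator for $T$.

### 4.4 Notes on Precision

The inclusion in Theorem 4.5 can be strict.

**Example 4.7.** Let $T$ be $(P\land Q)\lor(P\land R)$ and let the input be empty. No gate rule derives a literal over $P,Q,R$. Algorithm 4.1 derives $P$, because $\{\neg P\}$ refutes $T$.

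The *complete propagator* for a sentence returns the literals that are true in all its models containing the input. Theorem 4.19 of [WDB], quoted there without proof from Wittocx [2010], asserts that the gate rules followed by $\mathrm{inco}$ are complete for an ENF sentence in which no predicate is repeated. The results above do not depend on it, and in that formulation it needs an additional hypothesis.

**Example 4.8.** Take $\forall x\,(A(x)\Leftrightarrow B\land C\land E(x))$, with $D=\{1,2\}$ and $S=\{E(2),\neg A(2)\}$. Every model containing $S$ falsifies $B\land C$, and hence $A(1)$. But none of (G1)–(G4) applies to $S$.

The two gates in this example share two inputs. It is enough to exclude this.

**Proposition 4.9.** *Let $\forall\mathbf x\,(L\Leftrightarrow\psi)$ be an ENF sentence without repeated predicates or vacuous quantifiers. If $\psi$ is a conjunction or disjunction, assume that any two of its members together contain all of $\mathbf x$. Then the limit of the gate rules, followed by $\mathrm{inco}$, is the complete propagator for the sentence.*

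The assumption on $\psi$ always holds for binary conjunctions and disjunctions.

## 5. Symbolic Propagation

In this section, we show that propagation steps can be carried out before the input is known.

A *symbolic structure* $\Phi$ over a vocabulary $\Upsilon$ assigns an $\Upsilon$-formula $\Phi_L(\mathbf x)$ to every $L$ of the form $P$ or $\neg P$ with $P\in\Sigma$. For an ordinary $\Upsilon$-structure $E$, it describes the four-valued structure
$$\Phi(E)=\{L(\mathbf d)\mid E\models\Phi_L(\mathbf d)\}.$$
Let $\Phi(\psi)$ be the negation normal form of $\psi$ with every $\Sigma$-literal $L(\mathbf y)$ replaced by $\Phi_L(\mathbf y)$, renaming bound variables where necessary.

**Proposition 5.1.** *Let $\varphi$ be the INF sentence $\forall\mathbf x\,(\psi\Rightarrow L(\mathbf x))$, and obtain $\Phi'$ from $\Phi$ by replacing $\Phi_L$ by $\Phi_L\lor\Phi(\psi)$. For every $E$, the structure $\Phi'(E)$ is the result of applying $\varphi$ to $\Phi(E)$.*

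Any finite sequence of applications of sentences in $V_T$ can therefore be performed on formulas, for all inputs at once. This is the symbolic execution of [WDB, Proposition 5.10].

## 6. Conclusions

We obtained polynomial-time propagation for FO, with its rule-based and symbolic forms, from one rule and one substitution. The gain is in the proof, and we make no claim about speed in practice. The extensions of [WDB] to inductive definitions and aggregates were not considered here.

The closest earlier work is [WDB] itself, whose rule representation is developed further by Vlaeminck et al. [2012], and the lifted unit propagation of Vaezipoor et al. [2011]. Like [WDB], the latter introduces predicates for subformulas in the manner of Tseitin [1968] and gives a table of rules for the connectives. Its algorithm concentrates on passing falsity upwards and truth downwards. That asymmetry, also familiar from Plaisted and Greenbaum [1986], underlies our proof of Theorem 4.5.

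The ingredients of our construction are known. Step 1 of Algorithm 4.1 is a failed literal test [Freeman 1995] with evaluation in place of unit propagation. It is an instance of the conversion of a consistency checker into a propagator described by Bessiere et al. [2007; 2009]. The second of these papers also relates unit propagation on Tseitin encodings to the evaluation of monotone circuits. The substitution in Definition 4.2 is the usual first-order way to express the insertion of a tuple. The invariant in Theorem 3.2 is the standard least fixpoint argument [van Emden and Kowalski 1976; Apt 1999].

What we add is that plain evaluation of the untransformed theory is a strong enough checker. This is the content of Theorem 4.5, and it allows Definition 4.2 to take the place of the translation through ENF.

## Appendix A. Proofs

### Proof of Proposition 2.1

Encode true, false, unknown and inconsistent as $(1,0)$, $(0,1)$, $(0,0)$ and $(1,1)$. Belnap's negation swaps the two bits. Conjunction and $\forall$ take the minimum of the first bits and the maximum of the second bits. Disjunction and $\exists$ do the opposite. These are the clauses for verification in the first bit and for refutation in the second. The two descriptions agree on atoms, so they agree on all instances by induction. ∎

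### Proof of Proposition 4.9

By complementing literals, assume that the gates are conjunctive. Call $g$ the output of its gate and the $c_i$ its inputs. The hypotheses have three consequences.

- The inputs of a gate are distinct, and no input is the complement of an input of any gate.
- Different gates have different output atoms, none of which occurs in an input.
- Different gates share at most one input, since two inputs determine the values of $\mathbf x$.

Let $C$ be the limit of the gate rules from $S$. The rules are classically valid, so $C$ is contained in every model that contains $S$. If $C$ is inconsistent, there is no such model and both operators return all literals.

Let $C$ be consistent, and call a literal *open* if neither it nor its complement is in $C$. We must show that some model contains $C$, and that each open literal is false in some such model.

Let $X$ be empty, or a single open input, or the set of open inputs of a gate with open output. Extend $C$ to a two-valued structure $M_X$ as follows. An open input is true iff it is in $X$. An open output receives the value of the conjunction of its inputs. Open atoms that occur in no gate receive arbitrary values.

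Gates with open output hold in $M_X$ by construction, and gates with $g\in C$ hold by (G2). Suppose a gate with $\bar g\in C$ had all its inputs in $C\cup X$. By (G1) and (G4), at least two of them would be in $X$. It would then share two inputs with a gate whose output is open, which is impossible. So $M_X$ is a model.

By (G1) and (G3), a gate with open output has an open input and has no input whose complement is in $C$. Hence $M_\emptyset$ makes all open inputs and outputs false. The other two choices of $X$ make any given open input or output true. ∎

### Proof of Proposition 5.1

A literal holds in $\Phi(E)$ exactly when its replacement holds in $E$. Hence $\Phi(E)$ verifies $\psi(\mathbf d)$ iff $E\models\Phi(\psi)(\mathbf d)$. The new disjunct therefore adds exactly the literals that $\varphi$ adds. ∎

## References

Apt, K. R. 1999. The essence of constraint propagation. *Theoretical Computer Science* 221, 179–210.

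Belnap, N. D. 1977. A useful four-valued logic. In *Modern Uses of Multiple-Valued Logic*. Reidel.

Bessiere, C., Hebrard, E., Hnich, B., and Walsh, T. 2007. The complexity of reasoning with global constraints. *Constraints* 12, 239–259.

Bessiere, C., Katsirelos, G., Narodytska, N., and Walsh, T. 2009. Circuit complexity and decompositions of global constraints. In *IJCAI 2009*. arXiv:0905.3757.

Feferman, S. 1984. Toward useful type-free theories. I. *Journal of Symbolic Logic* 49, 75–111.

Freeman, J. W. 1995. *Improvements to Propositional Satisfiability Search Algorithms*. PhD thesis, University of Pennsylvania.

Plaisted, D. A. and Greenbaum, S. 1986. A structure-preserving clause form translation. *Journal of Symbolic Computation* 2, 293–304.

Tseitin, G. S. 1968. On the complexity of derivation in propositional calculus. In *Studies in Constructive Mathematics and Mathematical Logic, Part II*.

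Vaezipoor, P., Mitchell, D., and Mariën, M. 2011. Lifted unit propagation for effective grounding. arXiv:1109.1317.

van Emden, M. H. and Kowalski, R. A. 1976. The semantics of predicate logic as a programming language. *Journal of the ACM* 23, 733–742.

Vlaeminck, H., Vennekens, J., Denecker, M., and Bruynooghe, M. 2012. An approximative inference method for solving ∃∀SO satisfiability problems. *Journal of Artificial Intelligence Research* 45, 79–124.

Wittocx, J. 2010. *Finite Domain and Symbolic Inference Methods for Extensions of First-Order Logic*. PhD thesis, KU Leuven.

[WDB] Wittocx, J., Denecker, M., and Bruynooghe, M. 2013. Constraint propagation for first-order logic and inductive definitions. *ACM Transactions on Computational Logic* 14, 3. arXiv:1008.2121.
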